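\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\begin{document}
\title{Fully localized M2-branes and D3-branes\\ on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The supersymmetric supergravity field of a brane lying along a
holomorphic curve $\Sigma$ in $\C^2$ is governed by one nonlinear
equation. The unknown is a family of K\"ahler metrics on $\C^2$,
parametrized by the transverse space $\R^d$, and the source is a delta
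function on $\Sigma\times\{0\}$. Fayyazuddin and Smith \cite{FaSm} found
this equation for M5-branes. Gomberoff, Kastor, Marolf and Traschen
\cite{GKMT} extended it to M2-branes, where $d=6$, and to D$p$-branes,
where $d=7-p$. A solution is called {\it fully localized} if its source
is not smeared in any direction.

For parallel lines the equation is linear. For two crossing lines, or a
hyperbola, it was found in \cite{GKMT} that the second term of the
expansion in the charge diverges when $d\ge4$. Together with field theory
arguments of Marolf and Peet \cite{MaPe}, this led to the conjecture that
there are no fully localized, asymptotically flat, non-planar M2-, D2- or
D3-branes; see also \cite{CEGK,Smit}. Lunin \cite{Luni} argued from a
multipole expansion for the opposite conclusion, that every holomorphic
curve has a solution. The earlier nonexistence results assume that one
brane is smeared \cite{MaPe} or that the metric is diagonal \cite{BFSW},
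and we know of no proof either way for the full equation.

We shall show that the conjecture is {\it true for M2-branes} on algebraic
curves and {\it false for D3-branes}. When $d=6$, a solution exists only
if $\Sigma$ is a union of parallel lines. When $d=4$ there is a solution
for every conic, including two crossing stacks of D3-branes with any
charges, but there is none for a general curve of degree three or more.
When $d=5$ there is none for two crossing lines.

Section 1 defines localized solutions. The main results are stated in
\S2, in terms of a number $\mu(\Sigma)$ that we compute in examples. In
\S3 we construct lower barriers on thin tubes around $\Sigma$, which force
a potential to be infinite at points away from the brane. The existence
proof occupies \S4 and \S5, which give interior estimates for the equation
and upper barriers for smoothed sources. The proofs are completed in~\S6.

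All our results concern the ansatz of \cite{FaSm,GKMT}, with the
conditions at infinity in Definition \ref{locdef}. We do not study
uniqueness or the geometry near the horizon. For $d=4,5$ some special
curves remain undecided, for instance the parabola when $d=5$.

\section{Localized brane solutions}

Let $d\ge4$ and $X=\C^2\times\R^d$, with points $x=(z,y)$. Put
\[
r=|y|,\qquad \rho=(1+|z|^2)^{1/2},\qquad G=r^{2-d}.
\]
We write $\Delta=\sum_a\partial^2/\partial y_a^2$ for the Laplacian in $y$
alone, and $\dd u$ for the $2\times2$ matrix
$(\partial^2u/\partial z_i\partial\bar z_j)$. Thus $\Delta G$ is a negative
multiple of the delta function. The letters $C,c$ denote positive
constants, which may change from line to line.

\begin{dfn}\label{locdef}
Let $\Sigma\subset\C^2$ be an algebraic curve with irreducible components
$\Sigma_i=\{f_i=0\}$, where $f_i$ is irreducible of degree $k_i$. Choose
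{\it charges} $q_i>0$ and put $\psi=\sum_iq_i\log|f_i|^2$. Let $\sigma$ be
the distance in $X$ to $\Sigma\times\{0\}$.

Let $g$ be a smooth, positive Hermitian $2\times2$ matrix function on
$\{\sigma>0\}$ which is a K\"ahler metric in $z$ for each $y$, and put
$H=\det g$. We call $g$ a {\it localized solution} for $\Sigma$ if
\begin{itemize}
\item[(i)] $g$ and $H$ are locally integrable on $X$, and as distributions
on $X$,
\begin{equation}\label{maineq}
\Delta g+\dd H=(\Delta G)\,\dd\psi;
\end{equation}
\item[(ii)] $g\to I$ uniformly as $\sigma\to\infty$; and
\item[(iii)] $g$ is bounded on $\{r\ge\delta\}$ for each $\delta>0$.
\end{itemize}
\end{dfn}

Equation \eqref{maineq} is \cite[eqn (3.5)]{GKMT}, with the K\"ahler metric
and the transverse coordinates of that paper multiplied by 2. The spacetime
metrics for M2-branes and D3-branes are
\begin{gather*}
H^{-2/3}(-dx_0^2+g_{i\bar j}\,dz_id\bar z_j)+\tfrac14H^{1/3}|dy|^2,\\
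H^{-1/2}(-dx_0^2+dx_1^2+g_{i\bar j}\,dz_id\bar z_j)+\tfrac14H^{1/2}|dy|^2.
\end{gather*}
Conditions (ii) and (iii) say that the field is asymptotically flat, and
that it does not blow up as we move out along the brane at a fixed
transverse distance. We assume no symmetry, and nothing about the
singularity at the brane beyond~(i).

\begin{ex}\label{parex}
If $\Sigma_i=\{z_2=b_i\}$, take $g={\rm diag}(1,H)$. Then \eqref{maineq}
is Poisson's equation in $(z_2,y)$, and
\[
H=1+\sum_ic_i\bigl(r^2+4|z_2-b_i|^2\bigr)^{-d/2}
\]
gives a localized solution for suitable $c_i>0$.

Pulling back the solution for one line by
$(z_1,z_2)\mapsto(z_1,z_2-z_1^2)$ gives a solution of (i) for a parabola.
So the conditions at infinity are essential to the problem.
\end{ex}

Replacing $g(x)$ by $g(\lambda x)$ replaces $\Sigma$ by
$\lambda^{-1}\Sigma$ and $q_i$ by $\lambda^{-d}q_i$. We can also translate
$\Sigma$, and multiply the $f_i$ by constants. Call a polynomial
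{\it normalized} if its largest coefficient has modulus 1. We shall use the
standard fact that, for normalized $f$ of bounded degree, $\log|f|$ is
uniformly bounded in $L^1$ of any fixed ball.

Integrating $H$ in the transverse directions gives a canonical potential.
Put $\ell(z)=\max\bigl(0,-2\log\dist(z,\Sigma)\bigr)$.

\begin{prop}\label{Vprop}
Let $g$ be a localized solution and $q=\min_iq_i$. There are a ball $D$
about $0$ in $\R^d$ and a smooth function $V\ge0$ on
$(\C^2\setminus\Sigma)\times D$ with
\begin{equation}\label{Veq}
\Delta V=-H,\qquad g\ge\tfrac12I+\dd V.
\end{equation}
For each small $t>0$ there is a constant $C_t$ such that
\begin{equation}\label{Vlow}
V\ge\tfrac12q(3t)^{2-d}\ell-C_t\qquad\text{for }t\le r\le3t.
\end{equation}
\end{prop}

\begin{proof}
By (ii), choose $D=\{r<r_1\}$ with $\frac12I\le g\le2I$ on
$\C^2\times\partial D$. Let $\hat g$ be the harmonic extension in $y$ of
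these boundary values, so that $\frac12I\le\hat g\le2I$. With $\mathcal G$
the Dirichlet Green function of $-\Delta$ on $D$, put
\[
V(z,y)=\int_D\mathcal G(y,y')H(z,y')\,dy',\qquad
W=V+(G-r_1^{2-d})\psi.
\]
Integrate $g-\dd W$ against a test function of $z$. The result is an
integrable function of $y$, smooth on $\overline D\setminus\{0\}$, and it
is harmonic on $D$ by \eqref{maineq}. Comparing boundary values gives
$g=\hat g+\dd W$ for each $y\ne0$. This proves \eqref{Veq}.

By (iii), $\dd W$ is bounded for $t\le r\le3t$. Let a bar denote the mean
over the unit ball about $z$ in $\C^2$. Then $W\ge\overline W-C_t$, and as
$\overline V\ge0$,
\[
V\ge(G-r_1^{2-d})(\overline\psi-\psi)-C_t.
\]
Translate $z$ to $0$ and normalize $f_i$. The mean of $\log|f_i|$ is then
bounded below, while $|f_i(0)|\le C\min(1,\dist(0,\Sigma_i))$. Hence
$\overline\psi-\psi\ge q\ell-C$, and \eqref{Vlow} follows.
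\end{proof}

\section{Existence and nonexistence of localized solutions}

The obstruction to existence is measured by the following number.

\begin{dfn}\label{mudef}
Choose unitary coordinates in which each $f_i$ contains the monomial
$z_2^{k_i}$, and scale $f_i$ so that its coefficient is 1. Let
$\tilde\Sigma_i$ be the normalization of the affine curve $\Sigma_i$.
Counting with multiplicity, let $n_{ij}$ be the number of zeros on
$\tilde\Sigma_i$ of $f_j$ if $j\ne i$, and of $\partial f_i/\partial z_2$
if $j=i$. Define $\mu(\Sigma)$ to be the largest eigenvalue of the
nonnegative matrix $(n_{ij}/k_i)$.
\end{dfn}

Near infinity on $\Sigma_i$, the function $|\partial f_i/\partial z_2|$ is
comparable to $|df_i|$. Counting poles instead of zeros, we see that
$\mu(\Sigma)$ is independent of the coordinates. It does not decrease when
components are added to~$\Sigma$.

We can now state our three main results. In each of them the charges are
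arbitrary.

\begin{thm}\label{obsthm}
If\/ $d\ge4$ and\/ $(d-2)\mu(\Sigma)>2$, then there is no localized
solution for\/ $\Sigma$.
\end{thm}

\begin{thm}\label{m2thm}
If\/ $d\ge6$, then there is a localized solution for\/ $\Sigma$ if and only
if\/ $\Sigma$ is a union of parallel lines.
\end{thm}

\begin{thm}\label{d3thm}
If\/ $d=4$ and\/ $\Sigma$ has degree at most $2$, then there is a localized
solution $g$ for\/ $\Sigma$. It satisfies $g\ge I$, and
$g-I=O(\sigma^{-4})$ as $\sigma\to\infty$.
\end{thm}

In particular, the curves $z_1z_2={\rm const}$ studied in \cite{GKMT} carry
localized D3-branes, but not localized D2- or M2-branes. We prove the
theorems in~\S6.

\subsection{Examples}

\begin{ex}\label{lineex}
For a union of lines, $(n_{ij})$ is the adjacency matrix of the graph in
which two lines are joined when they meet. So $\mu=1$ for two crossing
lines. Among three or more lines which are not all parallel, one meets two
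others, and so $\mu\ge\sqrt2$.
\end{ex}

Combining this with Example \ref{parex} and Theorems \ref{obsthm} and
\ref{d3thm} settles the case of flat branes.

\begin{cor}
Let $d\ge4$ and let\/ $\Sigma$ be a union of lines. A localized solution
exists if and only if the lines are all parallel, or $d=4$ and there are
exactly two of them.
\end{cor}

\begin{ex}\label{transex}
Suppose $\Sigma$ has degree $k$ and meets the line at infinity in $k$
distinct points. By B\'ezout's theorem each row of $(n_{ij}/k_i)$ has sum
$k-1$, so $\mu=k-1$. Hence a localized solution exists exactly when $k=1$,
or $k=2$ and $d=4$.
\end{ex}

\begin{ex}\label{irrex}
Let $\Sigma=\{f=0\}$ be irreducible of degree $k$. By adjunction,
$\partial f/\partial z_2$ vanishes at each point of $\tilde\Sigma$ to at
least the order of $dz_1$. The Euler characteristic of $\tilde\Sigma$ is at
most 1, so $dz_1$ has at least $k-1$ zeros by the Riemann--Hurwitz formula.
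Thus $\mu\ge1-1/k$. A parabola has $\mu=\frac12$.
\end{ex}

So both outcomes occur in the borderline case $(d-2)\mu=2$. The hyperbola
has a solution when $d=4$, and the parabola has none when $d=6$.

\section{Lower barriers near a curve}

The potential $V$ is finite at $(z_0,0)$ for every $z_0\notin\Sigma$. We
aim to contradict this by bounding $V$ from below where $r$ is of order
$t$. Different ends of $\Sigma$ can approach each other, so we work on
immersed tubes.

\begin{dfn}\label{bardef}
Let $\iota:T\to\C^2$ be a local biholomorphism, which we use to pull back
functions and coordinates. An {\it $(N,\Lambda)$-barrier at scale $t$} is a
continuous function $u:T\to[0,\infty]$ such that
\begin{itemize}
\item[(a)] $\iota$ is proper on the support of $u$;
\item[(b)] $u\le N\ell+C\log(2+|z|)$ for some $C$; and
\item[(c)] on $\{u>0\}\setminus\iota^{-1}(\Sigma)$ the function $u$ is
smooth, $\dd u\ge0$, and
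\begin{equation}\label{bareq}
\tr\dd u+t^{2-d}\det\dd u\ge\Lambda t^{-2}u.
\end{equation}
\end{itemize}
We call $\Sigma$ {\it obstructed} if there is $N\ge1$ with the following
property. For every $\Lambda>0$ there are $z_0\notin\Sigma$ and $c>0$ such
that, for all small $t$, some $(N,\Lambda)$-barrier at scale $t$ is at
least $c$ at a point over~$z_0$.
\end{dfn}

\begin{prop}\label{compprop}
An obstructed curve has no localized solution.
\end{prop}

\begin{proof}
Suppose $g$ is one, and take $V,q$ from Proposition \ref{Vprop}. The
function $\zeta=(1-|y|^2)^3$ on the unit ball is subharmonic near the
boundary, so $\Delta\zeta\ge-C_0\zeta^2$ for some $C_0$. Put
\[
\ep=\min\bigl(\tfrac14,\,3^{2-d}q/(4N)\bigr),\qquad\Lambda=C_0/\ep,
\]
and let $u$ be an $(N,\Lambda)$-barrier at a small scale $t$. Choose $y_t$
with $|y_t|=2t$. For $|y-y_t|\le t$, evaluate $\zeta$ at $(y-y_t)/t$ and
put
\[
\eta=\ep\,t^{2-d}\zeta,\qquad\Theta=V+\tfrac14|z|^2-\eta u.
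\]
We claim that $\Theta\ge0$. By \eqref{Vlow} and (b), $\Theta\to\infty$ as
$\ell+|z|\to\infty$. So if the claim fails, (a) shows that $\Theta$ attains
a negative minimum off $\iota^{-1}(\Sigma)$. As $V\ge0$, both $\eta$ and
$u$ are positive there.

At this point $\dd\Theta\ge0$, so $g\ge\frac14I+\eta\,\dd u$ by
\eqref{Veq}. Therefore
\[
H>\tfrac14\eta\tr\dd u+\eta^2\det\dd u
\ge\ep^2\zeta^2t^{2-d}\cdot\Lambda t^{-2}u=C_0\ep\,t^{-d}\zeta^2u.
\]
But $\Delta\Theta\ge0$ gives $H\le-u\Delta\eta\le C_0\ep\,t^{-d}\zeta^2u$.
This contradiction proves the claim.

Hence $V(z_0,y_t)\ge c\,\ep\,t^{2-d}-\frac14|z_0|^2\to\infty$ as $t\to0$,
which is impossible since $V(z_0,\cdot)$ is continuous.
\end{proof}

Our barriers have the form $u=F(s)$. Here $0<\theta\le\frac12$, and
\[
F(s)=e^{\theta s}-s-1\quad\text{for }s\le0,\qquad
F(s)=0\quad\text{for }s\ge0.
\]
For $s<0$ we have $0<F\le|s|$ and $\frac12\le-F'\le1$. Also, for
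$\delta>0$,
\begin{equation}\label{Feq}
F''(s)\,(\delta e^s)^{-2\theta}\ge\theta^3\delta^{-2\theta}\max(1,F(s)).
\end{equation}
If $s=\log|f|^2-h-\log\delta$ with $f$ holomorphic, then where
$-\infty<s<0$,
\begin{equation}\label{ddueq}
\dd u=F''\,\partial s\otimes\bar\partial s+|F'|\,\dd h.
\end{equation}
To make $h$ strictly plurisubharmonic we use the estimate
\begin{equation}\label{psheq}
\dd\log(1+b\rho^\beta)\ge
c(\beta)\,\frac{b\rho^{\beta}}{(1+b\rho^\beta)^2}\,\rho^{-2}I
\qquad(b,\beta>0).
\end{equation}
This follows by writing $\log(1+b\rho^\beta)$ as a function of
$v=\log\rho$, since $\dd v\ge0$ and
$2\dd v+4\,\partial v\otimes\bar\partial v=\rho^{-2}I$.

\begin{prop}\label{muprop}
If\/ $d\ge4$ and\/ $(d-2)\mu(\Sigma)>2$, then $\Sigma$ is obstructed.
\end{prop}

\begin{proof}
Choose $\lambda$ with $2/(d-2)<\lambda<\mu(\Sigma)$, and then $\beta>0$
with
\begin{equation}\label{betaeq}
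(d-2)(2\lambda-\beta)\ge2(2+\beta).
\end{equation}
By the Perron--Frobenius theorem, $\mu(\Sigma)$ has a nonnegative
eigenvector. Let $\Sigma'$ be the union of the components on which it is
positive, and let indices run over these. Rational approximation gives
integers $a_i>0$ with
\begin{equation}\label{fluxeq}
\sum_jn_{ij}a_j>\lambda k_ia_i\qquad\text{for all }i.
\end{equation}
Put $f=\prod_if_i^{a_i}$, $N=\deg f$, and
$\varphi_i=(\partial f_i/\partial z_2)^{a_i}\prod_{j\ne i}f_j^{a_j}$.

Fix a finite set $P\subset\Sigma'$ which contains the singular points and
meets every component. Choose $R_0$ so that $P$ lies over $\{|z_1|<R_0\}$
and $\Sigma'$ is an unramified cover of $\{|z_1|\ge R_0\}$. We call the
components of this cover the {\it ends}.

\smallskip\noindent{\it The weight $h$.}
On a compact Riemann surface there is a harmonic function with any
prescribed logarithmic singularities whose coefficients add up to zero. At
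infinity on $\tilde\Sigma_i$, the functions $\varphi_i$ and $z_1$ have total
pole orders $\sum_jn_{ij}a_j$ and $k_i$. So by \eqref{fluxeq} there is a
harmonic function $v$ on $\Sigma'\setminus P$ that tends to $-\infty$ at
$P$, with
\[
v=\log|\varphi_i|^2-\lambda a_i\log|z_1|^2+O(1)
\quad\text{on the ends of }\Sigma_i.
\]
Over $\{|z_1|<R_0\}$, replace $v$ by its regularized maximum with a large
negative constant. It becomes subharmonic, and constant near $P$. Put
$h=v+\log(1+\rho^\beta)$.

On an end $E$ of $\Sigma_i$ put $h_E=(h-\log|\varphi_i|^2)/a_i$. Using
\eqref{psheq}, we have
\begin{equation}\label{hEeq}
e^{h_E}\le C\rho^{\beta-2\lambda},\qquad
\frac{\partial^2h_E}{\partial z_1\partial\bar z_1}\ge c\,\rho^{-2-\beta}.
\end{equation}

\smallskip\noindent{\it The tube $T$.}
Choose $\tau_0>0$ so that the sheets of $\Sigma'$ over
$\{R_0+1\le|z_1|\le R_0+2\}$ are more than $3\tau_0$ apart in the $z_2$
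direction. Define
\begin{align*}
T_0&=\{p+(0,\tau):p\in\Sigma',\ |z_1(p)|<R_0+2,\ |\tau|<\tau_0\}
\subset\C^2,\\
T_E&=\{(p,\tau)\in E\times\C:|z_1(p)|>R_0+1,\ |\tau|<\tau_0\}.
\end{align*}
Gluing each $T_E$ to $T_0$ by $\iota(p,\tau)=p+(0,\tau)$ gives a local
biholomorphism $\iota:T\to\C^2$.

By a partition of unity, extend $h$ smoothly from $\Sigma'$ to a
neighbourhood of $\overline T_0$. We arrange that
$h={\rm const}+\log(1+\rho^\beta)$ near $P$, and that
$h=a_ih_E(p)+\log|f/\tau^{a_i}|^2$ on $T_0\cap T_E$. Then the formulae
\[
s=\log|f|^2-h-\log\delta\ \text{ on }T_0,\qquad
s=a_i\bigl(\log|\tau|^2-h_E(p)\bigr)-\log\delta\ \text{ on }T_E
\]
agree on the overlaps. By \L ojasiewicz's gradient inequality \cite{Loja},
we can fix $\theta\le1/(2N)$ so that $|df|\ge c|f|^{1-2\theta}$ near the
compact set $\Sigma'\cap\overline T_0$. Put $u=F(s)$, with $\delta$ small.
The constants below do not depend on $\delta$ or $t\in(0,1)$.

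As $f$ is monic in $z_2$, $|f|$ is at least the $N$th power of the distance
to $\Sigma'$ in the $z_2$ direction. Also $h$ is bounded on $T_0$, and
$h_E$ is bounded above. So the support of $u$ lies in the tube of radius
$\tau_0/2$, and (a) and (b) of Definition \ref{bardef} hold.

\smallskip\noindent{\it The inequality on $T_0$.}
Where $-\infty<s<0$ we have
$|\partial s|^2\ge c|f|^{-4\theta}\ge c(\delta e^s)^{-2\theta}$. So by
\eqref{Feq},
\[
F''|\partial s|^2\ge c\,\delta^{-2\theta}\max(1,u).
\]
Moreover $\dd h\ge c$ on the line $\ker\partial s$. Near $P$ this holds
because $h$ is strictly plurisubharmonic. Away from $P$ it holds because
$\ker\partial s$ converges uniformly to the tangent line of $\Sigma'$ as
$\delta\to0$.

Now write \eqref{ddueq} in a unitary frame whose first vector lies in
$\ker\partial s$. The first diagonal entry is at least $c$, the
off-diagonal entries are bounded, and the second diagonal entry is
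$F''|\partial s|^2+O(1)$. Hence $\dd u>0$ and
$\det\dd u\ge c\,\delta^{-2\theta}u$. As $d\ge4$, this gives \eqref{bareq}
with $\Lambda=c\,\delta^{-2\theta}$.

\smallskip\noindent{\it The inequality on $T_E$.}
Here $h_E$ is locally a function of $z_1$, and
$\partial s/\partial z_2=a_i/\tau$. Also
$|\tau|^{-2}=e^{-h_E}(\delta e^s)^{-1/a_i}\ge
e^{-h_E}(\delta e^s)^{-2\theta}$. From \eqref{Feq}, \eqref{ddueq} and
\eqref{hEeq} we get $\dd u\ge0$ and
\[
\tr\dd u+t^{2-d}\det\dd u\ge c\,\delta^{-2\theta}u\,
\bigl(\rho^{2\lambda-\beta}+t^{2-d}\rho^{2\lambda-2-2\beta}\bigr),
\]
where $\rho$ is evaluated at $p$. The bracket is at least $t^{-2}$. This is
clear if $\lambda\ge1+\beta$ or $\rho^{2\lambda-\beta}\ge t^{-2}$.
Otherwise its second term is at least its value at
$\rho=t^{-2/(2\lambda-\beta)}$, and that is at least $t^{-2}$ by
\eqref{betaeq}.

\smallskip
Given $\Lambda$, it follows that for small $\delta$ the same function $u$
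is an $(N,\Lambda)$-barrier at every scale $t<1$. It is positive on a
nonempty open set, and so at some point not over $\Sigma$.
\end{proof}

For the parabola with $d=6$, the barrier has to depend on the scale.

\begin{prop}\label{parprop}
If\/ $d\ge6$ and\/ $\Sigma$ contains a parabola, then $\Sigma$ is
obstructed.
\end{prop}

\begin{proof}
Write the parabola as $f=w_1^2+w_2=0$, with $w_1,w_2$ affine coordinates.
Take $T=\C^2$, $\theta=\frac12$, and $u=F(s)$, where
\[
s=\log|f|^2-h-\log\delta,\qquad h=\log(1+t^2\rho).
\]
Conditions (a) and (b) hold with $N=2$.

Where $s<0$ we have $|f|^2\le2\delta\rho$. Since
$\rho\le C(1+|w_1|^2+|f|)$, this implies
$|df|^2\ge c(1+|w_1|^2)\ge c\rho$. Put $b=t^2\rho$. As $|\partial h|\le1$,
for small $\delta$ we find
\[
|\partial s|^2\ge\frac{c\,\rho}{\delta e^s(1+b)},\qquad
\dd h\ge\frac{c\,b}{(1+b)^2\rho^2}\,I,
\]
using \eqref{psheq}. So $\dd u\ge0$, and \eqref{Feq} and \eqref{ddueq} give
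\[
\tr\dd u+t^{-4}\det\dd u\ge
\frac{c\,u}{\delta t^2}\Bigl(\frac b{1+b}+\frac1{(1+b)^3}\Bigr)
\ge\frac{c\,u}{8\delta t^2}.
\]
As $t^{2-d}\ge t^{-4}$, we can choose $\delta$ independently of $t$ so that
\eqref{bareq} holds. Finally, fix $z_0\notin\Sigma$ with
$|f(z_0)|^2<\delta/2$. Then $u(z_0)\ge F(-\log2)$ for all~$t$.
\end{proof}

\section{Interior estimates when $d=4$}

In this section and the next, $d=4$. Define
\[
\M\phi=\Delta\phi+\det(I+\dd\phi)-1=\Delta\phi+\tr\dd\phi+\det\dd\phi.
\]
Then $g=I+\dd\phi$ solves \eqref{maineq} if $\M\phi=\psi\,\Delta G$. The
operator $\M$ is neither convex nor concave. Streets and Warren \cite{StWa}
and Collins \cite{Coll} obtained $C^{2,\alpha}$ estimates for related
equations from bounds on the Hessian. We need estimates that start from a
bound on $\phi$ alone.

Let $K$ be smooth with $g=\dd K>0$, and put $H=\det g$ and
$E=\Delta K+H$. For real functions $u,u'$, regard $\partial u$ as a column
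vector and define
\[
Lu=\Delta u+H\tr(g^{-1}\dd u),\qquad
\Gamma(u,u')=\frac{\nabla_yu\cdot\nabla_yu'}H
+{\rm Re}\,(\partial u)^*g^{-1}\partial u'.
\]
Write $\Gamma(u)=\Gamma(u,u)$. Then $L(\nabla K)=\nabla E$, and
$L(u^2)=2uLu+2H\Gamma(u)$. As $g$ is K\"ahler, $L$ is also in divergence
form.

\begin{lem}\label{bochlem}
Suppose $\dd E\le\kappa g$, with $\kappa\ge0$. For every real $u$ and every
constant $\xi\in\C^2$,
\begin{align}
L\log H&\le2\kappa-\tfrac12H\,\Gamma(\log H),\label{logHeq}\\
L(\xi^*g^{-1}\xi)&\ge-\xi^*g^{-1}(\dd E)g^{-1}\xi,\label{inveq}\\
L\Gamma(u)&\ge2\Gamma(u,Lu)-(Lu)\,\Gamma(u,\log H)-2\kappa\Gamma(u).
\label{bocheq}
\end{align}
\end{lem}

\begin{proof}
The inequalities are invariant under $(z,y)\mapsto(Az,|\det A|\,y)$ for
$A\in{\rm GL}(2,\C)$. So we may compute at a point where $g=I$. Subscripts
$a,b$ denote derivatives in $y$, and $i,j$ derivatives in $z$. Put
$P_a=\partial g/\partial y_a$ and $Q_i=\partial g/\partial z_i$.
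Differentiating $\Delta K+H=E$ twice gives
\begin{align*}
(Lg)_{i\bar j}&=E_{i\bar j}+\tr(Q_iQ_j^*)-H_iH_{\bar j},\\
LH&=\tr\dd E+\sum_a\bigl(H_a^2-|P_a|^2\bigr).
\end{align*}
Thus $L\log H=\tr\dd E-\sum|P_a|^2-\sum|H_i|^2$. As
$|P_a|^2\ge\frac12H_a^2$, this proves \eqref{logHeq}.

Put $\omega=Lu$, $U=\dd u$, $\tau=\tr U$ and $\xi=\partial u$. Then
\[
Lu_a=\omega_a+\tr(P_aU)-H_a\tau,\qquad
Lu_i=\omega_i+\tr(Q_iU)-H_i\tau.
\]
Let $Y=\sum\bar\xi_iQ_i$ and $e=\tr Y$. Along any real direction,
\[
(\xi^*g^{-1}\xi)''=2{\rm Re}\,\xi^*\xi''-\xi^*g''\xi+2|\xi'-g'\xi|^2.
\]
When these are summed to form $L$, the $\bar z$ derivatives in the last
term contribute $|U-Y^*|^2$. Discarding the other squares, we obtain
\begin{align}
L(\xi^*g^{-1}\xi)
&\ge2{\rm Re}\bigl(\xi^*\partial\omega+\tr(YU)-e\tau\bigr)
-\xi^*(\dd E)\xi\notag\\
&\qquad-|Y|^2+|e|^2+|U-Y^*|^2\notag\\
&=2{\rm Re}\,\xi^*\partial\omega-\xi^*(\dd E)\xi
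+|U|^2-\tau^2+|\tau-e|^2.\label{zpart}
\end{align}
Taking $u$ linear in $z,\bar z$ proves \eqref{inveq}.

Rotate $y$ so that $\nabla_yu=(v,0,0,0)$, and put $J_{ab}=u_{ab}-u_aH_b$.
The same calculation for $|\nabla_yu|^2/H$ gives
\begin{equation}\label{ypart}
\begin{split}
L\bigl(|\nabla_yu|^2/H\bigr)\ge{}&2v\omega_1-v^2\tr\dd E
+2v\bigl(\tr(P_1U)-H_1\tau\bigr)\\
&+v^2\sum_a\bigl(|P_a|^2-H_a^2\bigr)+2|J|^2.
\end{split}
\end{equation}
Let $\nu=\tau+vH_1$, so that $\tr J=\omega-\nu$. Keeping only the trace and
the antisymmetric part of the $4\times4$ matrix $J$, we have
\[
2|J|^2\ge\tfrac12(\omega-\nu)^2+v^2\sum_{a>1}H_a^2.
\]
Now add \eqref{zpart} and \eqref{ypart}, and use
$|U+vP_1|^2\ge\frac12\nu^2$. This yields
\begin{align*}
L\Gamma(u)-2\Gamma(u,\omega)+2\kappa\Gamma(u)
&\ge|U+vP_1|^2-\nu^2+\tfrac12(\omega-\nu)^2+|\tau-e|^2\\
&\ge|\tau-e|^2-\nu\omega+\tfrac12\omega^2.
\end{align*}
Since $\nu={\rm Re}(\tau-e)+\Gamma(u,\log H)$, the last line is at least
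$-\omega\,\Gamma(u,\log H)$.
\end{proof}

The proof of the next result uses the doubling of variables of Ishii and
Lions \cite{IsLi} in Step 2, and a gradient estimate in the manner of Cheng
and Yau \cite{ChYa} in Step 3. Step 4 uses a matrix of subsolutions, as
in~\cite{StWa}.

\begin{prop}\label{intprop}
Let $\phi$ be smooth on a ball in $X$, with $\dd\phi\ge0$ and
$\M\phi=m\phi+\Psi$, where $0\le m\le1$. Suppose $|\phi|\le M$ and
$\|\Psi\|_{C^l}\le M$, with $l\ge2$. Then on any smaller concentric ball,
$\|\phi\|_{C^{l+1}}$ is bounded in terms of $M$, $l$ and the radii.
\end{prop}

\begin{proof}
Centre the ball at $0$ and put $K=\phi+|z|^2-r^2/8$. Then $g\ge I$, the
function $E=m\phi+\Psi$ is bounded, and $\dd E\le Cg$. We shrink the ball
slightly at each step.

\smallskip\noindent{\it Step 1: a modulus of continuity.}
Take any point as origin, and put $D_R=\{|z|<R,\ |y|<R\}$ for small $R$.
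Let $u=\sup_{D_R}\phi-\phi$. Let $a(y)$ be the mean of $u(\cdot,y)$ over
$|z|<2R^6$, and $\bar a$ the mean of $u$ over $D_{2R^6}$. Since
$\Delta u+\tr\dd u\ge-C$, the mean value inequality gives
$u\le C\bar a+CR$ on $D_{R^6}$.

For fixed $y$, the function $u$ is nonnegative and plurisuperharmonic in
$z$. So $u\ge a(y)/16$ for $|z|\le2R^6$. By the three circles theorem with
outer radius $R$, we get $u\ge a(y)/80$ for $|z|\le R^2$. Now put
\[
w(y)=\min_{|z|\le R^2}\bigl(u(z,y)+3MR^{-4}|z|^2\bigr)\ge a(y)/80.
\]
The minimum is attained at an interior point. There
$\dd\phi\le3MR^{-4}I$, and the equation gives $\Delta u\le CR^{-8}$. Hence
$\Delta w\le CR^{-8}$ in the viscosity sense. The mean value inequality on
balls of radius $3R^6$ shows that $w(y)\ge c\bar a-CR^4$ for $|y|<R^6$.

So $u\ge c\bar a-CR$ on $D_{R^6}$. Comparing the two bounds for $u$ gives
\[
\osc_{D_{R^6}}\phi\le(1-c)\osc_{D_R}\phi+CR,
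\]
and iteration yields a uniform modulus of continuity.

\smallskip\noindent{\it Step 2: a bound for $\nabla_yK$.}
Fix $x_0$ and a small radius $R$. For $x=(z,y)$ with $|x-x_0|\le R$, and
$t=|y-y'|\le t_0$, consider
\[
\Theta=K(z,y)-K(z,y')-N\varpi(t)-\ep|x-x_0|^4,
\]
where $\varpi$ is concave and increasing with $\varpi(0)=0$. Fix $\ep$
small. By Step 1 we can take $t_0$ small, and then $N$ large, so that a
positive maximum of $\Theta$ must be interior, with $t>0$.

At such a maximum, varying $z$ gives
\[
g(z,y)\le g(z,y')+\alpha I\le b\,g(z,y'),\qquad
\alpha=C\ep|x-x_0|^2\le\tfrac12,\quad b=1+\alpha.
\]
Hence $\Delta K(z,y)-b^2\Delta K(z,y')\ge-C$. Choose an orthonormal basis
of $\R^4$ with $e_1$ parallel to $y-y'$. Add the second derivatives of
$\Theta$ in $(y,y')$ along $(e_1,-be_1)$ and along $(e_a,be_a)$ for
$a=2,3,4$. This gives
\begin{equation}\label{ILeq}
-C\le N\bigl(4\varpi''(t)+3\alpha^2\varpi'(t)/t\bigr).
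\end{equation}

For $\varpi=t^{1/2}$ the bracket is at most $-\frac12t^{-3/2}$, so
\eqref{ILeq} fails for large $N$. Thus $\Theta\le0$, and $K$ is uniformly
$C^{1/2}$ in $y$. Repeat the argument with $\varpi=t-t^{5/4}$. At a
positive maximum we now know that $\ep|x-x_0|^4\le Ct^{1/2}$, so
$\alpha^2\le Ct^{1/2}$. The bracket is at most $-t^{-3/4}+Ct^{-1/2}\le-1$
if $t_0$ is small. Again \eqref{ILeq} fails for large $N$, and so
$|\nabla_yK|\le C$.

\smallskip\noindent{\it Step 3: a bound for the Hessian.}
Suppose $|K_e|\le C$ for all $e$ in some set of real coordinate directions,
which includes the four $y$ directions. Put $S=\sum_e\Gamma(K_e)$ and
$u=\sum_eK_e^2$. Then
\[
S\ge\frac{(\Delta K)^2}{4H}\ge\tfrac14H-C.
\]
So $S'=S-\log H+C$ is comparable to $1+S$ for a suitable $C$.

The function $LK_e-mK_e$ is bounded in $C^1$. By \eqref{logHeq},
\eqref{bocheq} and the Cauchy--Schwarz inequality, the operator
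$L'=H^{-1}L$ satisfies
\[
L'S'\ge-CS',\qquad L'u\ge cS'-C,\qquad\Gamma(u)\le CS'.
\]
Let $\eta$ be a cutoff function. Since $g\ge I$, both $L'\eta$ and
$\Gamma(\eta)$ are bounded. At a maximum of $\eta^2S'+Au$ where $\eta>0$,
we have $\nabla(\eta^2S')=-A\nabla u$, and therefore
\[
0\ge L'(\eta^2S'+Au)\ge(cA-C)S'-CA-CA\,\eta^{-1}(S')^{1/2}.
\]
For a fixed large $A$ this bounds $\eta^2S'$ at the maximum, and hence
everywhere.

Apply this first to the $y$ directions, using Step 2. We find that $H$ is
bounded, so $I\le g\le CI$. Then the full Laplacian of $K$ is bounded, and
so is $\nabla K$. Applying it again to all directions shows that the real
Hessian $\nabla^2K$ is bounded.

\smallskip\noindent{\it Step 4: higher derivatives.}
The operator $L$ is now uniformly elliptic. For
$v=(p,p')\in\R^8\times\R^8$ define the quadratic form
\[
\mathcal Q_x(v)=\Gamma(p\cdot\nabla K-p'\cdot x).
\]
Given $\ep>0$, take a finite $\ep$-net $\{v_j\}$ in the unit sphere, and
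put $w_j=\mathcal Q(v_j)-\ep\log H$. These functions are bounded, and
$Lw_j\ge-C_\ep$ by Lemma \ref{bochlem}.

Let $M_j(R)$ be the supremum of $w_j$ on the ball $B_R$ about a given
point. By the weak Harnack inequality \cite[Th.~8.18]{GiTr}, the mean of
$M_j(4R)-w_j$ over $B_{2R}$ is at most
$C\bigl(M_j(4R)-M_j(R)+C_\ep R^2\bigr)$. Each $M_j$ is bounded and monotone.
So the sum over $j$ of these bounds is at most $\ep$ for some $R$ that is
bounded below in terms of $\ep$.

Thus there is $x'\in B_{2R}$ with $w_j\le w_j(x')+\ep$ on $B_{4R}$ for all
$j$. Consequently $\mathcal Q_x\le\mathcal Q_{x'}+C\ep$ on unit vectors,
for $x\in B_{4R}$. The form $\mathcal Q_{x'}$ vanishes when
$p'=\nabla^2K(x')p$, and so $|\nabla^2K(x)-\nabla^2K(x')|^2\le C\ep$.

The coefficients of $L$ therefore have a uniform modulus of continuity. The
$W^{2,p}$ and Schauder estimates, applied to $L(\nabla K)=\nabla E$, finish
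the proof.
\end{proof}

\section{Smoothed sources and upper barriers}

For small $\ep>0$ put $\ep'=e^{-1/\ep}$ and $m=e^{-1/\ep'}$. Let $G_\ep$ be
the convolution of $G=r^{-2}$ with a radial mollifier of radius $\ep$. Then
$G_\ep\le\min(G,C\ep^{-2})$, and $G_\ep=G$ for $r\ge\ep$. The function
$j_\ep=-\Delta G_\ep$ is supported in $\{r\le\ep\}$, with
$0\le j_\ep\le C\ep^{-4}$.

Let $\psi_\ep\ge\psi$ be the convolution of $\psi$ with a radial mollifier
of radius $\ep'$. It is plurisubharmonic, and equals $\psi$ at distance
more than $\ep'$ from $\Sigma$. By the $L^1$ bound for normalized
polynomials, its derivatives of positive order are bounded on $\C^2$.

\begin{prop}\label{approxprop}
There is a unique function $\chi_\ep$ on $X$, bounded with all its
derivatives, such that
\begin{equation}\label{approxeq}
\Delta\chi_\ep+\det g=1+m\chi_\ep,\qquad
g=I+G_\ep\dd\psi_\ep+\dd\chi_\ep\ge I.
\end{equation}
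It is nonnegative, is nondecreasing in each charge $q_i$, and tends to zero
uniformly as $r\to\infty$.
\end{prop}

\begin{proof}
We use the maximum principle for bounded functions on $\R^8$, in which
derivatives are evaluated along an almost maximizing sequence. Replace
$\psi$ by $t\psi$. Consider the set of $t\in[0,1]$ for which the equation
has a solution $\chi\in C^{2,\alpha}(X)$ with $g$ uniformly positive; the
norm here is the global one. By Schauder theory, all derivatives of such a
$\chi$ are bounded. The set contains $0$. It is open because the
linearization $L-m:C^{2,\alpha}(X)\to C^{0,\alpha}(X)$ is an isomorphism.

For $2\times2$ matrices,
$\det g-\det g'=\det\tilde g\cdot\tr(\tilde g^{-1}(g-g'))$ with
$\tilde g=\frac12(g+g')$. Subtracting two equations and applying the
maximum principle therefore shows that $\chi$ increases with
$t\,\dd\psi_\ep$. This gives uniqueness, monotonicity and $\chi\ge0$. The
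maximum principle also gives $m\chi\le\sup\det(I+G_\ep\dd\psi_\ep)$.

Put $\phi=\chi+tG_\ep\psi_\ep$. Then $E=\M\phi=m\chi-tj_\ep\psi_\ep$, and
so $\dd E\le m(g-I)$. For a unit vector $\xi$, put $w=\xi^*g^{-1}\xi$. By
\eqref{inveq},
\[
Lw\ge m\bigl(|g^{-1}\xi|^2-w\bigr)\ge m(w^2-w).
\]
Thus $w\le1$, which means that $g\ge I$.

On the unit ball about any point $(z_0,y_0)$, subtract $\psi_\ep(z_0)$ from
$\psi_\ep$; this does not change $\chi$. Then Proposition \ref{intprop}
applies to $\phi$, with $\Psi=-t(j_\ep+mG_\ep)\psi_\ep$. It bounds all
derivatives of $\chi$ independently of $t$ and the point. So our set is
closed, and contains~$1$.

Finally, any limit of translates of $\chi_\ep$ along which $r\to\infty$ is
a bounded solution of \eqref{approxeq} with no source, and so is zero.
\end{proof}

We must bound $\chi_\ep$ from above as $\ep\to0$. Here is a model that
explains why this is possible when $d=4$. If $a,b,c$ are functions of $y$,
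then $K=a|z_1z_2|^2+b|z|^2+c$ solves $\Delta K+\det\dd K=0$ when
\[
\Delta a=0,\qquad\Delta b+ab=0,\qquad\Delta c+b^2=0.
\]
For $a=\alpha r^{2-d}$, the middle equation has positive solutions near
$r=0$ if $d=4$ and $0<\alpha\le1$, but not for any $\alpha>0$ if $d\ge5$.
This is Hardy's inequality. The same potential, with the opposite sign,
appears in the smeared problem of \cite{MaPe}.

By monotonicity it is enough to treat equal charges. So for the rest of
this section $\psi=q\log|f|^2$, where $f$ is normalized of degree at most
2. Then
\begin{equation}\label{psieq}
|df|\le C\rho,\qquad\psi_\ep\le2q\log(|f|+C\ep'\rho).
\end{equation}
Put $\phi_\ep=\chi_\ep+G_\ep\psi_\ep$. Then $\dd\phi_\ep\ge0$ and
$\M\phi_\ep\ge-j_\ep\psi_\ep$. So at a local maximum of
$\phi_\ep-\bar\phi$, for any smooth $\bar\phi$, we have
\begin{equation}\label{toucheq}
\dd\bar\phi\ge0,\qquad\M\bar\phi+j_\ep\psi_\ep\ge0.
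\end{equation}
Of the parameters we use only that $m>0$ and $\ep'=O(\ep^n)$ for every $n$.
The two propositions below therefore remain valid after a fixed rescaling
of~$X$.

Put $R=(1+|z|^2+r^2)^{1/2}$. Our first barrier contains the weight
$r^{-1}R^{1/4}$, a product of powers of the distances to a subspace and to
a point. Barriers of this kind were used by Joyce \cite[\S5]{Joyc}.

\begin{prop}\label{upperprop}
There are absolute constants $A,q_0>0$ such that, for $q\le q_0$ and small
$\ep$, we have on $\{r>0\}$
\begin{equation}\label{uppereq}
\phi_\ep\le qG_\ep\log(1+|f|^2)+qr^{-2}\log(1+rR^4)+Aqr^{-1}R^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
Put $S=1+|f|^2+rR^4$ and $\vartheta=rR^4/S\in(0,1)$. It suffices to show
that $\phi_\ep\le\bar\phi$, where
\[
\bar\phi=qG\log S+q(G_\ep-G)\log(1+|f|^2)+Aqr^{-1}R^{1/4}.
\]
Let $D=r\,\partial/\partial r$. For functions $u$ radial in $y$ we have
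\[
\Delta(r^{-2}u)=r^{-4}(D^2-2D)u,\qquad\Delta(r^{-1}u)=r^{-3}(D^2-1)u.
\]
With $n=4r^2/R^2$ we have $D\log S=\vartheta(1+n)$ and
$D^2\log S\le\vartheta\bigl((1+n)^2+2n\bigr)$. Also
$D^2R^{1/4}\le\frac3{16}R^{1/4}$. Therefore
\[
\Delta(G\log S)\le-\vartheta r^{-4}+Cr^{-3},\qquad
\Delta(r^{-1}R^{1/4})\le-\tfrac34r^{-3}R^{1/4}.
\]
Since $G_\ep\le G$ and $\dd\log S\le S^{-1}\dd S$, we have
$\dd\bar\phi\le B+bI$, where
\[
B=qr^{-2}S^{-1}\,df\otimes\overline{df},\qquad
b=4q\vartheta r^{-2}R^{-2}+\tfrac18Aqr^{-1}R^{-7/4}.
\]
The matrix $B$ has rank at most one, and
$\tr B\le Cq\min(r^{-3},r^{-2}R^2)$. Hence
\begin{align*}
\tr(B+bI)&\le Cqr^{-3}+\tfrac14Aqr^{-3}R^{1/4},\\
\det(B+bI)=b\tr B+b^2
&\le Cq^2\vartheta r^{-4}+C(A+A^2)q^2r^{-3}R^{1/4}.
\end{align*}
Choose $A\ge2$ large and then $q_0$ small. Adding these estimates shows
that, wherever $\dd\bar\phi\ge0$,
\[
\M\bar\phi+qj_\ep\log(1+|f|^2)\le-qr^{-3}R^{1/4}.
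\]
By \eqref{psieq} we have $\psi_\ep-q\log(1+|f|^2)\le Cq(\ep'\rho)^{1/4}$.
So for small $\ep$, \eqref{toucheq} fails at every point with $r>0$.

The same bound gives $\phi_\ep-\bar\phi\le\chi_\ep-qr^{-1}R^{1/4}$. As
$\chi_\ep$ is bounded and tends to zero as $r\to\infty$, a positive
supremum of $\phi_\ep-\bar\phi$ would be attained in $\{r>0\}$. Hence
$\phi_\ep\le\bar\phi$.
\end{proof}

This bound still allows $\chi_\ep$ to acquire a pole along $r=0$, which
would smear the source. The next result rules that out.

\begin{prop}\label{locprop}
Let $q\le q_0$ and $0<w_0<1$. For small $\ep$,
\[
\chi_\ep\le Cq\qquad\text{where }\ |z|\le\tfrac12,\quad|f|\ge2w_0,\quad
r\le\tfrac14.
\]
Here $C$ depends only on $f$ and $w_0$. If $q$ is small enough in terms of
$w_0$, then $C$ depends only on $w_0$.
\end{prop}

\begin{proof}
Let $\Phi(w)$ be a radial mollification of $\log|w|^2$ on $\C$, of radius
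$w_0$. It is smooth and subharmonic, is at least $\log|w|^2$, and equals
$\log|w|^2$ for $|w|\ge w_0$. Let
\[
Z=\frac{\partial f}{\partial z_2}\frac\partial{\partial z_1}
-\frac{\partial f}{\partial z_1}\frac\partial{\partial z_2}.
\]
We claim that there are $\beta\in(0,1]$ and affine coordinates $w_1,w_2$
such that $\tilde\rho=(1+|w_1|^2+|w_2|^2)^{1/2}$ satisfies
\begin{equation}\label{Zeq}
q\,\Phi_{w\bar w}(f)\,Z\bar Z\tilde\rho^\beta\le
\tfrac18\beta\tilde\rho^\beta+C.
\end{equation}
Only points with $|f|\le w_0$ matter. There are three cases.
\begin{itemize}
\item If $q$ is small in terms of $w_0$, take $\tilde\rho=\rho$ and
$\beta=1$, and use $Z\bar Z\rho\le C\rho$. In this case no constant below
depends on $f$.
\item If the quadratic part of $f$ has rank at most one, then
$|Z|^2\le C\rho$ on $\{|f|\le1\}$. So $Z\bar Z\rho\le C$ there, and the
same choice works.
\item Otherwise $f=w_1w_2+{\rm const}$, and $Z$ is a constant multiple of
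$Z'=w_1\partial/\partial w_1-w_2\partial/\partial w_2$. We have
$|Z'\log\tilde\rho^2|\le1$, and on $\{|f|\le1\}$,
\[
Z'\bar Z'\log\tilde\rho^2
=\frac{|w_1|^2+|w_2|^2+4|w_1w_2|^2}{\tilde\rho^4}\le C\tilde\rho^{-2}.
\]
So $Z\bar Z\tilde\rho^\beta\le C\beta^2\tilde\rho^\beta+C$ there, and we
take $\beta$ small.
\end{itemize}

Put $\gamma=2-\beta/4$. On $\Omega=\{0<r\le\rho^{-4}\}$ consider
\[
\bar\phi=qG_\ep\Phi(f)+Bqr^{-\gamma}(\tilde\rho^\beta+M),
\]
with constants $B,M\ge1$. Where $r=\rho^{-4}$ we have
$r^{-\gamma}\rho^\beta=r^{-2}$, and \eqref{uppereq} gives
$\phi_\ep\le qG_\ep\Phi(f)+Cqr^{-2}$. So we can fix $B$, independently of
$M$, with $\phi_\ep\le\bar\phi$ there.

Now expand $\M\bar\phi$. We have
$\Delta r^{-\gamma}\le-\frac14\beta r^{-\gamma-2}$. The matrix
$\dd\Phi(f)$ has zero determinant, and the mixed term in $\det\dd\bar\phi$
is $Bq^2G_\ep r^{-\gamma}\Phi_{w\bar w}Z\bar Z\tilde\rho^\beta$. The
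remaining trace and determinant terms are at most
$Cq(r^{-2}\rho^2+r^{-\gamma}+r^{-2\gamma})$, which is at most
$Cqr^{-\gamma-2}$ on $\Omega$. By \eqref{Zeq}, for large $M$,
\[
\M\bar\phi+qj_\ep\Phi(f)\le-\tfrac18\beta Bqr^{-\gamma-2}\tilde\rho^\beta.
\]
By \eqref{psieq} we have $\psi_\ep-q\Phi(f)\le Cq(\ep'\rho)^\beta$. So for
small $\ep$, \eqref{toucheq} fails on $\Omega$, and
$\phi_\ep-\bar\phi\to-\infty$ uniformly as $r\to0$. Therefore
$\phi_\ep\le\bar\phi$ on $\Omega$. In particular,
\begin{equation}\label{gammaeq}
\chi_\ep\le C_1qr^{-\gamma}\qquad\text{where }\ |z|\le1,\quad|f|\ge w_0,
\quad0<r\le\tfrac14.
\end{equation}

As $\gamma<2$, a local barrier removes this singularity. Let
$|z_0|\le\frac12$ and $|f(z_0)|\ge2w_0$, and put $\zeta=|z-z_0|$. Choose
$\delta=cw_0$ so that \eqref{gammaeq} holds for $\zeta\le\delta$. For small
$\ep$ we have $\dd\psi_\ep=0$ there, so $\dd\chi_\ep\ge0$ and
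$\M\chi_\ep\ge0$. On $\{\zeta\le\delta,\ 0<r\le r_0\}$ put
\[
\bar\chi=B_1\zeta^4r^{-\gamma}+B_2(r_0^{2-\gamma}-r^{2-\gamma})
+C_1qr_0^{-\gamma}+\eta r^{-2},
\]
where $B_1=C_1q\delta^{-4}$, $B_2=9B_1\delta^2/(2-\gamma)$ and $\eta>0$.
Then $\bar\chi\ge\chi_\ep$ where $\zeta=\delta$, where $r=r_0$, and near
$r=0$. Since $0\le\dd\zeta^4\le4\zeta^2I$,
\[
\M\bar\chi\le B_1\zeta^4r^{-\gamma-2}
\bigl(16B_1r^{2-\gamma}-\gamma(2-\gamma)\bigr)
+r^{-\gamma}\bigl(8B_1\delta^2-(2-\gamma)B_2\bigr).
\]
This is negative for a small $r_0$ independent of $q\le q_0$. So
$\chi_\ep\le\bar\chi$ by the maximum principle. Setting $z=z_0$ and letting
$\eta\to0$ gives the result for $r\le r_0$, and \eqref{gammaeq} gives it
for $r\ge r_0$.
\end{proof}

\section{The proofs of Theorems \ref{obsthm}, \ref{m2thm} and \ref{d3thm}}

\subsection{Proof of Theorems \ref{obsthm} and \ref{m2thm}}

Theorem \ref{obsthm} follows from Propositions \ref{compprop} and
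\ref{muprop}.

Now let $d\ge6$. Parallel lines have a solution by Example \ref{parex}. Any
other curve contains two crossing lines, a hyperbola, an irreducible curve
of degree at least 3, or a parabola. In the first three cases
$\mu(\Sigma)\ge\frac23$ by Examples \ref{lineex}, \ref{transex} and
\ref{irrex}, so Theorem \ref{obsthm} applies. The last case is excluded by
Propositions \ref{compprop} and \ref{parprop}. This proves
Theorem~\ref{m2thm}.

\subsection{Proof of Theorem \ref{d3thm}}

After rescaling we may assume that $q=\max_iq_i\le q_0$. Let $\chi_\ep$ be
given by Proposition \ref{approxprop}, and put
$\phi_\ep=\chi_\ep+G_\ep\psi_\ep$. By monotonicity, $\chi_\ep$ is at most
the corresponding function with all charges equal to $q$, to which
Propositions \ref{upperprop} and \ref{locprop} apply. We may take any point
of $\C^2$ as origin and then normalize the polynomials, since adding a
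constant to $\psi$ does not change~$\chi_\ep$.

\smallskip\noindent{\it Convergence.}
By \eqref{uppereq}, for each $\delta>0$ and small $\ep$,
\begin{equation}\label{L1eq}
\int_{|z|\le2}|\phi_\ep(z,y)|\,dz\le C(\delta)\,q
\qquad\text{for }\delta\le r\le\delta^{-1}.
\end{equation}
The constant does not depend on the choice of origin. As $\phi_\ep$ is
plurisubharmonic in $z$, it is locally uniformly bounded above on
$\{r>0\}$.

For $r>\ep$ we have $\M\phi_\ep=m\phi_\ep-mG\psi_\ep$, and $m\psi_\ep\to0$
in $C^\infty_{\rm loc}$ by our choice of $m$. So
$\Delta\phi_\ep+\tr\dd\phi_\ep\le C$ locally. The mean value inequality and
\eqref{L1eq} now bound $\phi_\ep$ from below. By Proposition
\ref{intprop}, all derivatives of $\phi_\ep$ are locally uniformly bounded
on $\{r>0\}$.

Near a point $(z_0,0)$ with $z_0\notin\Sigma$, the functions $\chi_\ep$ are
uniformly bounded by Proposition \ref{locprop}. They satisfy
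$\dd\chi_\ep\ge0$ and $\M\chi_\ep=m\chi_\ep$ there, so Proposition
\ref{intprop} applies again.

Hence, along a sequence $\ep\to0$, we have $\phi_\ep\to\phi$ smoothly on
$\{r>0\}$, and $\chi_\ep\to\chi$ smoothly on $\{z\notin\Sigma\}$. The
limits satisfy $\M\phi=0$, $\M\chi=0$ and $\phi=\chi+G\psi$. The formulae
$g=I+\dd\phi$ and $g=I+\dd\chi$ thus define a smooth family of K\"ahler
metrics $g\ge I$ on $\{\sigma>0\}$.

\smallskip\noindent{\it The source.}
By \eqref{uppereq}, locally $0\le\chi\le Cr^{-2}(1+|\psi|)$, so
$\chi\in L^1_{\rm loc}(X)$. For $z\notin\Sigma$, the function
$\chi(z,\cdot)$ is smooth on all of $\R^4$, with $\Delta\chi=1-H\le0$.
Multiplying by a cutoff function of $y$ and integrating shows that
$H\in L^1_{\rm loc}(X)$. The same is true of $g$, because $g\le HI$.

By Fubini's theorem, $\Delta\chi=1-H$ and $g=I+\dd(\chi+G\psi)$ hold as
distributions on $X$. Applying $\Delta$ to the second identity gives
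\eqref{maineq}.

\smallskip\noindent{\it The conditions at infinity.}
The limit satisfies $\Delta\phi+\tr\dd\phi\le0$. So \eqref{L1eq} and the
two mean value inequalities give
\begin{equation}\label{supeq}
|\phi|\le C(\delta)\,q\qquad\text{for }|z|\le\tfrac12,\quad
\delta\le r\le\delta^{-1},
\end{equation}
for every choice of origin. By Proposition \ref{intprop}, $g$ is bounded on
$\{\delta\le r\le\delta^{-1}\}$.

Let $x_0=(z_0,y_0)$ be a point at which $\sigma=\sigma_0$ is large.
Translate $z_0$ to $0$, rescale by $\sigma_0$, and normalize the
polynomials. The largest charge becomes $q'=q\sigma_0^{-4}$, and now
$|y_0|\le1$. If $|y_0|\ge\frac18$, put $u=\phi$. The argument for
\eqref{supeq} gives $|u|\le Cq'$ on a ball of fixed size about $x_0$.

If $|y_0|<\frac18$, then $f=\prod_if_i$ has no zeros in $|z|<\frac12$. By
compactness and Hurwitz's theorem, the normalized $f$ satisfies
$|f|\ge2w_0$ on $|z|\le\frac14$, for an absolute constant $w_0$. Put
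$u=\chi$. The last sentence of Proposition \ref{locprop} again gives
$|u|\le Cq'$ on a ball of fixed size about $x_0$.

In both cases $\M u=0$, and Proposition \ref{intprop} bounds $u$ in $C^3$
near $x_0$. We can write $\M u=0$ as
\[
\Delta u+\det\tilde g\cdot\tr(\tilde g^{-1}\dd u)=0,\qquad
\tilde g=I+\tfrac12\dd u,
\]
which is a uniformly elliptic linear equation with Lipschitz coefficients.
The Schauder estimates give $|g-I|=|\dd u|\le Cq\sigma_0^{-4}$ at $x_0$.
This proves the decay rate, and with it conditions (ii) and (iii) of
Definition \ref{locdef}. So $g$ is a localized solution, and Theorem
\ref{d3thm} follows.

\end{document}
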